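\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\im}{im}

\title{Mixing in high-dimensional expanders, one link at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Parzanchevski extended the Expander Mixing Lemma to all finite simplicial
complexes whose Hodge Laplacians have concentrated spectra. We give a short
proof of this theorem. The spectral hypothesis, restricted to the cells around
a fixed face, is a graph mixing lemma for the link of that face, and a
telescoping sum of these graph statements counts the top cells. The proof uses
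neither galleries nor products of operators. It gives an explicit constant, and
an error term which depends on the two smallest sets instead of the largest one.
\end{abstract}

\section{Introduction}

If the nonconstant eigenfunctions of a graph Laplacian all have nearly the same
eigenvalue, then the edges of the graph are spread almost evenly among its
vertices. The standard quantitative form of this principle is the following.

\begin{thm*}[Expander Mixing Lemma, \cite{FP87,AC88}]
Suppose that a graph on $n$ vertices has its nontrivial Laplace spectrum in
$[k(1-\varepsilon),k(1+\varepsilon)]$. Then the number of edges between disjoint
vertex sets $A$ and $B$ differs from $\frac kn|A||B|$ by at most
$\varepsilon k\sqrt{|A||B|}$.
\end{thm*}

In a $d$-dimensional complex $X$, the corresponding object to count is
$F(A_0,\ldots,A_d)$, the set of $d$-cells which meet each of the disjoint sets
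$A_0,\ldots,A_d$ in one vertex. The graph Laplacian is replaced by Eckmann's
operators $\Delta_0^+,\ldots,\Delta_{d-1}^+$ \cite{Eck44}. Following
\cite{Par17}, $X$ is called a \emph{$(j,k,\varepsilon)$-expander}, for
$0\le\varepsilon<1$, when the nontrivial eigenvalues of $\Delta_j^+$ lie in
$[k(1-\varepsilon),k(1+\varepsilon)]$; the details are in \S\ref{sub:spectrum}.
Parzanchevski, Rosenthal and Tessler \cite{PRT16} obtained a mixing lemma for
complexes which contain every possible cell of dimension below $d$.
Parzanchevski \cite[Theorem 1.1]{Par17} then treated arbitrary complexes. We
prove his theorem in a somewhat sharper form.

\begin{thm}\label{thm:main}
Let $X$ be a $d$-dimensional complex on $n$ vertices which is a
$(j,k_j,\varepsilon_j)$-expander for each $0\le j<d$. Then all disjoint vertex
sets $A_0,\ldots,A_d$ satisfy
\[
\left||F(A_0,\ldots,A_d)|-\frac{k_0\cdots k_{d-1}}{n^d}|A_0|\cdots|A_d|\right|
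\le 2^{d+1}\,k_0\cdots k_{d-1}\,(\varepsilon_0+\cdots+\varepsilon_{d-1})
\sqrt{|A_0||A_d|}.
\]
\end{thm}

The statement in \cite{Par17} has a constant $c_d$ in place of $2^{d+1}$, and
$\max|A_i|$ in place of $\sqrt{|A_0||A_d|}$, so it follows at once. Since the
left side is symmetric, $A_0$ and $A_d$ may be taken to be the two smallest sets.

The original proof passes to a larger problem, that of counting
\emph{galleries} of cells. It writes their number in terms of a product of
Laplacians and projections, and expands this product to compare galleries of
consecutive dimensions. We follow a simpler quantity: the number of ways to
extend a cell by a vertex from a given set.

\begin{defn}
For a $j$-cell $\sigma$, let $N(\sigma)$ be the set of vertices $v\notin\sigma$
for which $v\sigma=\{v\}\cup\sigma$ is a cell. For a vertex set $B$ and
$-1\le j<d$, put
\[
\deg_B\sigma=|B\cap N(\sigma)|,\qquad \rho_B(\sigma)=\frac{\deg_B\sigma}{k_j}.
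\]
Here $k_{-1}=n$ and $\varepsilon_{-1}=0$, so that $\rho_B(\varnothing)=|B|/n$.
\end{defn}

The key step says that, on average, $\rho_B$ hardly changes when a vertex is
added to a cell.

\begin{lem}[Link Lemma]\label{lem:link}
Let $X$ be as in Theorem~\ref{thm:main}, let $0\le j<d$, and put
$\eta_j=\max(\varepsilon_{j-1},\varepsilon_j)$. For every $(j-1)$-cell $\tau$ and
all disjoint vertex sets $A,B$,
\[
\sum_{a\in A\cap N(\tau)}\bigl|\rho_B(a\tau)-\rho_B(\tau)\bigr|
\le\eta_j\sqrt{\deg_A\tau\cdot\deg_B\tau}.
\]
\end{lem}

This is a mixing lemma for the \emph{link graph} of $\tau$, whose vertex set is
$N(\tau)$ and whose edges are the pairs $\{a,b\}$ with $\tau\cup\{a,b\}\in X$.
Building a cell $\sigma$ one vertex at a time, we find that $\rho_B(\sigma)$ is
typically close to $\rho_B(\varnothing)=|B|/n$. Thus appending the set $A_{j+1}$
multiplies $|F(A_0,\ldots,A_j)|$ by about $k_j|A_{j+1}|/n$, which is the theorem.

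Several ingredients have precedents. The norm estimate \eqref{eq:norm} is, up
to scaling and a small sharpening, inequality (3.3) of \cite{Par17}; we include
its short proof. Localizing Laplacians to links goes back to Garland
\cite{Gar73} (see \cite{Lew25} for a matrix treatment). His method passes from
the links to the complex, whereas we go in the other direction, as Dikstein,
Dinur, Filmus and Harsha \cite{DDFH18} do for unsigned random walks. Counting
vertex by vertex is a classical technique for pseudo-random graphs \cite{KS06}.

Later mixing lemmas start from a different hypothesis: the complex is pure,
cells are weighted by the top cells containing them, and the weighted links are
assumed to expand. In that setting Oppenheim \cite{Opp20} adapted the scheme of
\cite{Par17} to random walks, and obtained an error of the shape
$\sqrt{|A_i||A_j|}$. Dikstein and Dinur \cite[\S7.5]{DD19} derived mixing, by
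induction on the number of sets, from a spectral bound for the complement (or
swap) walk, which was also studied in \cite{AJT19}; see further
\cite[Appendix D]{DH24}. Their argument is the closest to our counting step, and
Proposition~\ref{prop:degree} can be viewed as an elementary unweighted
counterpart of their bound for the walk between vertices and cells. None of
these results is used below.

We fix notation in \S\ref{sec:hodge}, and prove the Link Lemma and
Theorem~\ref{thm:main} in \S\ref{sec:main}. In \S\ref{sec:app} we recover the
gallery count of \cite{Par17} as a consequence, and locate the spectra of the
links. Two questions are raised in \S\ref{sec:questions}.

\section{Simplicial Hodge theory}\label{sec:hodge}

A $j$-cell of $X$ has $j+1$ vertices, and $\varnothing$ is the only
$(-1)$-cell. The real vector space $\Omega^j$ of \emph{$j$-forms} is spanned by
symbols $e_\sigma$, where $\sigma$ is an ordered $j$-cell, and transposing two
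vertices of $\sigma$ changes the sign of $e_\sigma$. Choosing one order for each
cell gives a basis, which is declared orthonormal. In the ordered cell $v\tau$
the vertex $v$ comes first. The \emph{coboundary}
$\delta_j:\Omega^{j-1}\to\Omega^j$ and the \emph{boundary} $\partial_j$ are
given by
\[
\delta_je_\tau=\sum_{v\in N(\tau)}e_{v\tau},\qquad\partial_j=\delta_j^*.
\]
From $e_{uv\tau}=-e_{vu\tau}$ we get $\delta\delta=0$, and hence
$\partial\partial=0$. The \emph{upper} and \emph{lower Laplacians} on $\Omega^j$
are $\Delta_j^+=\partial_{j+1}\delta_{j+1}$ and $\Delta_j^-=\delta_j\partial_j$.

For an ordered $(j-1)$-cell $\tau$ and distinct $a,b\in N(\tau)$, they have the
matrix entries
\begin{equation}\label{eq:entries}
\langle\Delta_j^+e_{b\tau},e_{a\tau}\rangle=
\begin{cases}-1&\text{if }\tau\cup\{a,b\}\in X,\\ 0&\text{otherwise,}\end{cases}
\qquad
\langle\Delta_j^-e_{b\tau},e_{a\tau}\rangle=1.
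\end{equation}
Indeed, the only cell which can occur in both $\delta e_{b\tau}$ and
$\delta e_{a\tau}$ is $\tau\cup\{a,b\}$, and it occurs with opposite signs. The
only cell which occurs in both $\partial e_{b\tau}$ and $\partial e_{a\tau}$ is
$\tau$, and it has coefficient $1$ in each.

\subsection{Spectrum}\label{sub:spectrum}

Let $Z_j=\ker\partial_j$, so that $Z_j^\perp=\im\delta_j$. The operator
$\Delta_j^-$ vanishes on $Z_j$, and $\Delta_j^+$ vanishes on $Z_j^\perp$. Being
self-adjoint, both preserve these two subspaces. The \emph{nontrivial}
eigenvalues of $\Delta_j^+$ are its eigenvalues on $Z_j$. On
$Z_{-1}=\Omega^{-1}=\mathbb R$ the operator $\Delta_{-1}^+$ is the scalar $n$,
in agreement with our convention $k_{-1}=n$, $\varepsilon_{-1}=0$.

From now on $X$ is as in Theorem~\ref{thm:main}. For $0\le j<d$ we have
$\Delta_j^+\ne0$, so $k_j>0$, and every $j$-cell $\sigma$ satisfies
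\[
|N(\sigma)|=\langle\Delta_j^+e_\sigma,e_\sigma\rangle\le(1+\varepsilon_j)k_j\le2k_j.
\]
Write $K_j=k_0\cdots k_{j-1}$, with $K_0=1$. Adding vertices one after another,
we see that for $0\le i\le j\le d$,
\begin{equation}\label{eq:extend}
\text{an $i$-cell lies in at most $2^{j-i}K_j/K_i$ cells of dimension $j$.}
\end{equation}

\section{The main theorems}\label{sec:main}

\begin{proof}[Proof of the Link Lemma]
The operator $M=I-\Delta_j^+/k_j-\Delta_j^-/k_{j-1}$ on $\Omega^j$ satisfies
\begin{equation}\label{eq:norm}
\|M\|\le\eta_j.
\end{equation}
To see this, note that on $Z_j$ it equals $I-\Delta_j^+/k_j$, which has norm at
most $\varepsilon_j$ there. On $Z_j^\perp$ it equals $I-\Delta_j^-/k_{j-1}$. If
$0\ne f\in Z_j^\perp$ and $\Delta_j^-f=\lambda f$, then
$0\ne\partial f\in Z_{j-1}$ and
$\Delta_{j-1}^+\partial f=\partial\delta\partial f=\lambda\,\partial f$, so that
$|1-\lambda/k_{j-1}|\le\varepsilon_{j-1}$.

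Now order $\tau$ and let $g=\sum_{b\in B\cap N(\tau)}e_{b\tau}$. For
$a\in A\cap N(\tau)$ we have $a\notin B$, so \eqref{eq:entries} gives
\[
\langle Mg,e_{a\tau}\rangle=\frac{\deg_B(a\tau)}{k_j}-\frac{\deg_B\tau}{k_{j-1}}
=\rho_B(a\tau)-\rho_B(\tau).
\]
The forms $e_{a\tau}$ are orthonormal. By Cauchy--Schwarz, the absolute values
of these numbers add up to at most
$\sqrt{\deg_A\tau}\,\|Mg\|\le\eta_j\sqrt{\deg_A\tau\cdot\deg_B\tau}$.
\end{proof}

The rest is counting. We abbreviate $F_i=F(A_0,\ldots,A_i)$, with
$F_{-1}=\{\varnothing\}$.

\begin{prop}\label{prop:degree}
For $0\le j<d$ and disjoint vertex sets $A_0,\ldots,A_j,B$,
\[
\sum_{\sigma\in F_j}\left|\rho_B(\sigma)-\frac{|B|}n\right|
\le2^{j+1}K_j(\varepsilon_0+\cdots+\varepsilon_j)\sqrt{|A_0||B|}.
\]
\end{prop}

\begin{proof}
For $\sigma\in F_j$ let $\sigma_i=\sigma\cap(A_0\cup\cdots\cup A_i)$, with
$\sigma_{-1}=\varnothing$. Then
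\[
\rho_B(\sigma)-\frac{|B|}n=\sum_{i=0}^j\bigl(\rho_B(\sigma_i)-\rho_B(\sigma_{i-1})\bigr).
\]
Fix $i$. Summing the Link Lemma over $\tau\in F_{i-1}$ and using Cauchy--Schwarz,
\begin{align*}
\sum_{\tau\in F_{i-1}}\ \sum_{a\in A_i\cap N(\tau)}\bigl|\rho_B(a\tau)-\rho_B(\tau)\bigr|
&\le\eta_i\sqrt{|F(A_0,\ldots,A_i)|\,|F(A_0,\ldots,A_{i-1},B)|}\\
&\le\eta_i\,2^iK_i\sqrt{|A_0||B|}.
\end{align*}
In the last step we applied \eqref{eq:extend} to the vertices of $A_0$ in the
first factor, and to those of $B$ in the second. By \eqref{eq:extend} again,
each $a\tau$ equals $\sigma_i$ for at most $2^{j-i}K_j/K_i$ cells
$\sigma\in F_j$. Hence
\begin{equation}\label{eq:step}
\sum_{\sigma\in F_j}\bigl|\rho_B(\sigma_i)-\rho_B(\sigma_{i-1})\bigr|
\le\eta_i\,2^jK_j\sqrt{|A_0||B|}.
\end{equation}
It remains to sum over $i$, using
$\eta_0+\cdots+\eta_j\le2(\varepsilon_0+\cdots+\varepsilon_j)$.
\end{proof}

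\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\mathcal E=\varepsilon_0+\cdots+\varepsilon_{d-1}$ and
$R_j=|F_j|/K_j-|A_0|\cdots|A_j|/n^j$. We must show that
$|R_d|\le2^{d+1}\mathcal E\sqrt{|A_0||A_d|}$. Let $0\le j<d$ and $B=A_{j+1}$.
Since $|F_{j+1}|=k_j\sum_{\sigma\in F_j}\rho_B(\sigma)$,
\begin{equation}\label{eq:recursion}
R_{j+1}=\frac{|B|}n\,R_j+\frac1{K_j}\sum_{\sigma\in F_j}\left(\rho_B(\sigma)-\frac{|B|}n\right).
\end{equation}
Suppose that $|R_j|\le c_j\mathcal E\sqrt{|A_0||A_j|}$, which holds for $j=0$
with $c_0=0$. As $\sqrt{|A_j||B|}\le n$, the first term in \eqref{eq:recursion}
has absolute value at most $c_j\mathcal E\sqrt{|A_0||B|}$.
Proposition~\ref{prop:degree} bounds the second by
$2^{j+1}\mathcal E\sqrt{|A_0||B|}$. We may therefore take
$c_{j+1}=c_j+2^{j+1}$, which gives $c_d=2^{d+1}-2$.
\end{proof}

Two remarks on the constant are in order. First, $\varepsilon_j<1$ was used only
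to replace $1+\varepsilon_j$ by $2$. If instead all $\varepsilon_j\le C$, the
same proof gives $c_d=2\sum_{j<d}(1+C)^j$. Second, \eqref{eq:extend} counts each
$j$-cell $(j-i)!$ times. Correcting for this divides the right side of
\eqref{eq:step} by $i!\,(j-i)!\ge j!/2^j$, so the factor $2^{j+1}$ in
Proposition~\ref{prop:degree} can be replaced by $2\cdot4^j/j!$. Summing over
$j$, we find that Theorem~\ref{thm:main} also holds with the absolute constant
$2e^4<110$ in place of $2^{d+1}$.

\section{Applications}\label{sec:app}

The bounds on geometric overlap and chromatic number in \cite[\S4]{Par17} use
the mixing theorem only through its statement, so either of our constants may be
substituted in them. That paper also estimates the number of galleries
\cite[Proposition 3.1]{Par17}, and we now show that nothing is lost in this
respect.

\begin{defn}
Let $A_0,\ldots,A_\ell$ be disjoint and $r\le\ell$. An \emph{$r$-gallery} in
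these sets is a sequence $(v_0,\ldots,v_\ell)\in A_0\times\cdots\times A_\ell$ in
which every $r+1$ consecutive vertices form a cell. The set of $r$-galleries is
denoted by $F^r(A_0,\ldots,A_\ell)$.
\end{defn}

Listing these cells in order gives the galleries as defined in \cite{Par17}.

\begin{prop}
For $0\le j<d$, $\ell>j$ and disjoint vertex sets $A_0,\ldots,A_\ell$,
\[
\left||F^{j+1}(A_0,\ldots,A_\ell)|-\frac{K_jk_j^{\ell-j}}{n^\ell}\prod_{i=0}^\ell|A_i|\right|
\le2^{\ell+1}K_jk_j^{\ell-j}(\varepsilon_0+\cdots+\varepsilon_j)\max|A_i|.
\]
\end{prop}

\begin{proof}
For $\ell=j+1$ this follows from Theorem~\ref{thm:main}, applied to the
$(j+1)$-skeleton of $X$. Let $\ell>j+1$ and $G_t=F^{j+1}(A_0,\ldots,A_t)$. For
$\sigma\in F(A_{\ell-j-1},\ldots,A_{\ell-1})$, let $w(\sigma)$ be the number of
galleries in $G_{\ell-1}$ whose last $j+1$ vertices form $\sigma$. Choosing the
other vertices from right to left, each in $N(\sigma')$ for a $j$-cell
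$\sigma'$, shows that $w(\sigma)\le(2k_j)^{\ell-j-1}$. By
Proposition~\ref{prop:degree},
\begin{align*}
\left||G_\ell|-k_j\frac{|A_\ell|}n|G_{\ell-1}|\right|
&=k_j\left|\sum_\sigma w(\sigma)\left(\rho_{A_\ell}(\sigma)-\frac{|A_\ell|}n\right)\right|\\
&\le2^\ell K_jk_j^{\ell-j}(\varepsilon_0+\cdots+\varepsilon_j)\max|A_i|.
\end{align*}
By induction on $\ell$, and since $|A_\ell|\le n$, replacing $|G_{\ell-1}|$ by
its main term adds an error of at most the same size.
\end{proof}

The operator $M$ also controls the spectrum of each link.

\begin{prop}
Let $0\le j<d$, and let $L$ be the Laplacian of the link graph of a
$(j-1)$-cell $\tau$. Every eigenvalue $\lambda$ of $L$ on the functions of sum
zero satisfies
\[
\left|\lambda-k_j\left(1-\frac j{k_{j-1}}\right)\right|\le\eta_jk_j.
\]
\end{prop}

\begin{proof}
The diagonal entries of $\Delta_j^+$ and $\Delta_j^-$ at $e_{a\tau}$ are
$|N(a\tau)|$ and $j+1$. Together with \eqref{eq:entries}, this shows that the
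principal submatrix of $M$ on $\{e_{a\tau}\}_{a\in N(\tau)}$ is
$I-L/k_j-(jI+J)/k_{j-1}$, where $J$ is the all-ones matrix. Its norm is at most
$\eta_j$ by \eqref{eq:norm}, and $J$ vanishes on functions of sum zero.
\end{proof}

\section{Questions}\label{sec:questions}

\begin{itemize}
\item The constant in Theorem~\ref{thm:main} can be taken independent of $d$. How
does the optimal constant behave as $d$ grows?
\item The Link Lemma is applied above only after summing over many links. What
form of mixing survives if each $\Delta_j^+$ is allowed a small proportion of
nontrivial eigenvalues outside the prescribed interval?
\end{itemize}

\begin{thebibliography}{DDFH18}
\small

\bibitem[AC88]{AC88}
N.~Alon and F.~R.~K. Chung, \emph{Explicit construction of linear sized tolerant
networks}, Discrete Math. \textbf{72} (1988), 15--19.

\bibitem[AJT19]{AJT19}
V.~L. Alev, F.~G. Jeronimo and M.~Tulsiani, \emph{Approximating constraint
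satisfaction problems on high-dimensional expanders}, FOCS 2019.

\bibitem[DD19]{DD19}
Y.~Dikstein and I.~Dinur, \emph{Agreement testing theorems on layered set
systems}, FOCS 2019; arXiv:1909.00638.

\bibitem[DDFH18]{DDFH18}
Y.~Dikstein, I.~Dinur, Y.~Filmus and P.~Harsha, \emph{Boolean function analysis
on high-dimensional expanders}, APPROX/RANDOM 2018.

\bibitem[DH24]{DH24}
Y.~Dikstein and M.~Hopkins, \emph{Chernoff bounds and reverse hypercontractivity
on HDX}, FOCS 2024; arXiv:2404.10961.

\bibitem[Eck44]{Eck44}
B.~Eckmann, \emph{Harmonische Funktionen und Randwertaufgaben in einem Komplex},
Comment. Math. Helv. \textbf{17} (1944), 240--255.

\bibitem[FP87]{FP87}
J.~Friedman and N.~Pippenger, \emph{Expanding graphs contain all small trees},
Combinatorica \textbf{7} (1987), 71--76.

\bibitem[Gar73]{Gar73}
H.~Garland, \emph{$p$-adic curvature and the cohomology of discrete subgroups of
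$p$-adic groups}, Ann. of Math. \textbf{97} (1973), 375--423.

\bibitem[KS06]{KS06}
M.~Krivelevich and B.~Sudakov, \emph{Pseudo-random graphs}, in: More Sets, Graphs
and Numbers, Springer, 2006, 199--262.

\bibitem[Lew25]{Lew25}
A.~Lew, \emph{An eigenvalue interlacing approach to Garland's method},
arXiv:2508.17279.

\bibitem[Opp20]{Opp20}
I.~Oppenheim, \emph{Local spectral expansion approach to high dimensional
expanders part II: Mixing and geometrical overlapping}, Discrete Comput. Geom.
\textbf{64} (2020); arXiv:1803.01320.

\bibitem[Par17]{Par17}
O.~Parzanchevski, \emph{Mixing in high-dimensional expanders}, Combin. Probab.
Comput. \textbf{26} (2017), 746--761. Numbering follows the 2013 preprint,
arXiv:1310.6477.

\bibitem[PRT16]{PRT16}
O.~Parzanchevski, R.~Rosenthal and R.~J. Tessler, \emph{Isoperimetric
inequalities in simplicial complexes}, Combinatorica \textbf{36} (2016),
195--227; arXiv:1207.0638.

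\end{thebibliography}

\end{document}
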